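\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Optimal steady-state simulation of RBM]{The Sample Complexity of Steady-state Simulation for High-dimensional Reflected Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the estimation of steady-state expectations of a $d$-dimensional reflected Brownian motion under the uniformity conditions of Blanchet, Chen, Glynn and Si. We show that root mean square error $\eps$ can be reached with $O(\eps^{-2}\log^2 d)$ simulated increments of the driving process, each costing $d$ Gaussian variables. No algorithm that accesses this process through increments of length at most one can use fewer, up to a constant factor. The previous bound was larger by a factor $\log d\,(\log\log d+\log(1/\eps))^3$. We also reduce the bound on the relaxation time from $O(\log^2 d)$ to the optimal $O(\log d)$.
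\end{abstract}
\maketitle

\section{Introduction}

Reflected Brownian motion (RBM) in the orthant is the standard heavy-traffic model of an open queueing network with $d$ stations. Its stationary law is rarely explicit, so long-run performance measures are often estimated by simulation. For large networks one would like to know how the necessary effort depends on $d$ and on the accuracy $\eps$.

Blanchet, Chen, Glynn and Si \cite{BCGS} studied this question under uniform contraction, stability and variance conditions. Using multilevel Monte Carlo (MLMC, \cite{Giles}), they obtained mean square error $\eps^2$ from
\begin{equation}\label{old}
O\big(\eps^{-2}d\,\log^3 d\,(\log\log d+\log(1/\eps))^3\big)
\end{equation}
Gaussian variables. Their time horizon rests on the $O(\log^2d)$ relaxation time of Banerjee and Budhiraja \cite{BB}, which improved the $O(d^4\log^2d)$ bound of Blanchet and Chen \cite{BC}. Banerjee and Brown \cite{BBr} later proved dimension-free, stretched exponential rates for local statistics under structural conditions on the routing. To our knowledge, \eqref{old} and the bound of \cite{BB} are the best available under the uniformity conditions.

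Our contributions are as follows.

I) We give an algorithm that uses $O(\eps^{-2}d\log^2d)$ random variables whenever either $1/\eps$ or the drift is polynomially bounded in $d$, and $O(\eps^{-2}d\log^2(d/\eps))$ in all cases (Theorem \ref{t1}). For small $\eps$ it is exactly unbiased, and for a fixed RBM its total expected work is $O(\eps^{-2})$.

II) We show that the minimax number of simulated increments is of exact order $\eps^{-2}\log^2d$, for all $d\ge2$ and all small $\eps$, with no assumption beyond those of \cite{BCGS} (Theorem \ref{t2}).

III) We prove that synchronously coupled RBMs contract at an exponential rate that does not depend on $d$. The worst-case relaxation time is therefore of order $\log d$ (Theorem \ref{t3}).

The contraction arguments of \cite{BC,BB} wait until every station has emptied, and each such round takes time of order $\log d$. We instead follow a single random chain of stations backwards in time, and control the delays along it by Gaussian isoperimetry. The backward chain is close in spirit to the random walk representation of the derivative process in \cite{BBr}. The comparison with a normally reflected process goes back to \cite{HW} and is also used in \cite{BC,BB}.

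To remove the logarithms that come from the number of levels, we let all levels read from one circular pool of increments. Random inputs have been economized in MLMC before, through pairwise independence \cite{GHMR} and by recycling samples between levels \cite{RNV}, and our design resembles circular block resampling \cite{PR}. The new point is the variance bound of Lemma \ref{pool}. On very fine levels we refine the time grid only near the boundary, an idea that Giles and Ramanan \cite{GR} proposed for reflected diffusions. We remove the bias by randomizing the level, as in Rhee and Glynn \cite{RG}.

Section \ref{s2} gives the model and the measure of cost. Section \ref{s3} contains the algorithm and the main results. Theorems \ref{t1} and \ref{t3} are proved in Section \ref{s4}, and Theorem \ref{t2} in Section \ref{s5}.

\section{Model and Assumptions}\label{s2}

\subsection{Skorokhod Problem and RBM}
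We write $\|\cdot\|$ for the $\ell_\infty$ norm and $|\cdot|$ for the Euclidean norm. Inequalities and suprema of vectors are coordinatewise. Let $Q$ be a substochastic matrix with $Q^n\to0$, and put $P=Q^\top$ and $R=I-P$. Then $R^{-1}=\sum_nP^n\ge0$. For each continuous path $x$ with $x(0)\ge0$ there is a unique continuous pair $(y,u)$ such that
\[
y=x+Ru\ge0,\qquad u(0)=0,\qquad u\text{ is nondecreasing},\qquad \int y_i\,du_i=0\ \text{ for all }i,
\]
see \cite{HR}. We call $y$ the \emph{reflection} of $x$ and $u$ its \emph{regulator}. We use two known facts.
\begin{itemize}
\item[(S1)] We have $u(t)=\sup_{s\le t}(Pu(s)-x(s))^+$. Moreover $u\le u'$ for every nondecreasing $u'\ge0$ with $x+Ru'\ge0$. See \cite{HR} and \cite[Chapter 7]{CY}.
\item[(S2)] If $y'$ and $y$ are the reflections of $v+x$ and $x$, for a constant vector $v\ge0$, then $R^{-1}(y'-y)$ is nonnegative and nonincreasing. See \cite[Theorem 1.1]{KR}.
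\end{itemize}

Let $B$ be a two-sided standard Brownian motion in $\mathbb R^d$. Put $W=CB$, $\Sigma=CC^\top$ and $X(t)=\mu t+W(t)$. The RBM $Y(t;y)$, $t\ge0$, is the reflection of $y+X$, and $U$ denotes its regulator. We write $Y(\infty)$ for a vector with the limiting law of $Y(t;0)$, independent of $B$. The quantity to be estimated is $\theta=\E f(Y(\infty))$.

\subsection{Assumptions}
The following are the conditions of \cite{BCGS}, with the Lipschitz constant normalized to one. The positive constants $\kappa_0,\delta_0,b_0$ and $\beta_0<1$ do not depend on $d$.

\smallskip
\textbf{A1)} $\|P^n\one\|\le\kappa_0(1-\beta_0)^n$ for all $n\ge0$. Hence $\|R^{-1}\one\|\le b_1:=\kappa_0/\beta_0$.

\textbf{A2)} $R^{-1}\mu<-\delta_0\one$.

\textbf{A3)} $b_0^{-1}\le\Sigma_{ii}\le b_0$ for all $i$.

\textbf{A4)} $|f(y)-f(y')|\le\|y-y'\|$ for all $y,y'\in\mathbb R^d_+$.

\smallskip
Throughout, $d\ge2$ and $0<\eps\le1/2$. The letters $K$ and $c$ denote positive constants that depend only on $\kappa_0,\beta_0,\delta_0,b_0$ and may change from line to line. Subscripted versions stay fixed.

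\subsection{Measure of Cost}
A \emph{draw} is a fresh increment of $X$ over an interval of length $h\in(0,1]$, that is, an independent $N(h\mu,h\Sigma)$ vector. It costs $d$ standard Gaussian variables. An algorithm is \emph{increment-based} if it accesses $(\mu,\Sigma)$ only through draws. It may choose their lengths and their number adaptively, use auxiliary randomness, and do any computation with $R$ and $f$. The algorithm of \cite{BCGS} is of this kind. A lower bound needs some such restriction, because deterministic quadrature with known parameters uses no random variables at all.

A \emph{step} is the solution $(z,u)$, for given $y\ge0$ and $v$, of the linear complementarity problem
\begin{equation}\label{lcp}
z=y+v+Ru\ge0,\qquad u\ge0,\qquad z^\top u=0.
\end{equation}
As in \cite{BCGS}, a piecewise linear path is reflected with one step per linear piece (Lemma \ref{lip}).

\section{Multilevel Monte Carlo with a Shared Pool}\label{s3}

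Let $X^\ell$ and $B^\ell$ be the linear interpolations of $X$ and $B$ on $2^{-\ell}\mathbb Z$. The intervals of a grid are called \emph{cells}. We generate paths by L\'evy's construction, using only draws of length one. First we draw the unit increments. To \emph{bisect} a cell of length $2^{-k}$, we take two more draws $\zeta,\zeta'$ and set the value at the midpoint to the average of the endpoint values plus
\begin{equation}\label{mid}
2^{-k/2-1}\xi,\qquad \xi=(\zeta-\zeta')/\sqrt2\sim N(0,\Sigma).
\end{equation}
For an integer $T\ge1$, let $Y^{\ell,T}$ be the value at time $0$ of the reflection of $X^\ell-X(-T)$, started at time $-T$.

Let $\Lambda\in[1,\infty]$ be a known bound on $\|\mu\|$; the value $\infty$ is allowed. With a constant $K_0\ge1$ fixed in Section \ref{s42}, define
\begin{equation}\label{par}
T_\ell=\lceil K_0(\ell+\log d)\rceil,\quad
L_\eps=\min\{\ell\ge0:2^{-\ell}T_\ell\le\eps^2\},\quad
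L_*=\lceil6\log_2(d\Lambda)\rceil.
\end{equation}

\emph{The pool estimator.} Let $1\le L\le L_\eps$ and $T=T_L$. Let $n$ be the least multiple of $2^{L+1}T$ with $n\ge T^2\eps^{-2}$. Make $n$ draws $\zeta_s$, indexed by $s\in\mathbb Z/n\mathbb Z$. For an offset $s$, build a path on $[-T,0]$ by reading $\zeta_s,\zeta_{s+1},\dots$ in order. The first $T$ entries are the unit increments. Then, for $k=0,\dots,L-1$, the next $m_k=2^{k+1}T$ entries bisect all cells of length $2^{-k}$. Fewer than $n$ entries are read, so the path has the law of the increments of $X^L$. Let $F_\ell(s)$ be the value of $f(Y^{\ell,T})$ on this path, and put $F_{-1}=0$. With independent uniform offsets $S_{\ell,r}$, set
\begin{equation}\label{est}
\hat\theta_L=\sum_{\ell=0}^L\frac1{N_\ell}\sum_{r=1}^{N_\ell}(F_\ell-F_{\ell-1})(S_{\ell,r}),\qquad N_\ell=\lceil(L+1)2^{-\ell}T\eps^{-2}\rceil .
\end{equation}

\emph{The adaptive correction.} Suppose that $\Lambda<\infty$. For $\ell\ge L_*$, start from the grid of mesh $2^{-L_*}$ on $[-T_\ell,0]$. For $k=L_*,\dots,\ell-1$, reflect the interpolation of $X-X(-T_\ell)$ on the current grid. Then bisect each cell of length $2^{-k}$ at whose right endpoint some coordinate of the reflection is at most $K_1\Lambda(2^{-k}T_\ell)^{1/2}$. The constant $K_1$ is fixed in Lemma \ref{adapt}. Let $\tilde Y^\ell$ be the value at time $0$ of the reflection on the final grid. In particular $\tilde Y^{L_*}=Y^{L_*,T_{L_*}}$. Let $J$ be independent of $X$, with $\PP(J=j)=p_j=(2^{3/4}-1)2^{-3j/4}$ for $j\ge1$, and put
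\[
Z=\big(f(\tilde Y^{L_*+J})-f(\tilde Y^{L_*+J-1})\big)/p_J .
\]
Both terms use the same path of $X$. Each value of the path is generated from fresh draws when it is first needed.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm 1.}
\begin{enumerate}
\item Set $L=\min(L_\eps,L_*)$ and compute $\hat\theta_L$ by \eqref{est}.
\item If $L=L_\eps$, return $\hat\theta_L$.
\item Otherwise return $\hat\theta_L$ plus the average of $\lceil2^{-L}T_L\eps^{-2}\rceil$ independent copies of $Z$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{thm}\label{t1}
Assume A1)--A4) and put $\Gamma=d\min(\Lambda,1/\eps)$. Algorithm 1 has mean square error at most $K\eps^2$. The expected number of random variables that it generates, Gaussian or otherwise, is at most
\[
K\eps^{-2}d\log^2\Gamma .
\]
Its expected number of steps is at most $K\eps^{-2}L^2\log^2\Gamma$, where
\[
L\le K\min\{\log\Gamma,\ \log(\eps^{-1}\log d)\}.
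\]
If $\eps\le\frac12(d\Lambda)^{-3}$, the output is unbiased.
\end{thm}

Replacing $\eps$ by a constant multiple gives mean square error $\eps^2$. The next result shows that the order $\eps^{-2}\log^2d$ is exact for the number of draws.

\begin{thm}\label{t2}
Let $N(d,\eps)$ be the infimum of the worst-case expected number of draws, over all increment-based algorithms that have mean square error at most $\eps^2$ on every instance satisfying A1)--A4). For all $d\ge2$ and $\eps\le c$,
\[
c\,\eps^{-2}\log^2d\ \le\ N(d,\eps)\ \le\ K\eps^{-2}\log^2d .
\]
The lower bound holds even if $R=I$, $f(y)=\max_iy_i$, $\|\mu\|\le4\delta_0$, and $\Sigma$ is known.
\end{thm}

Both theorems rely on the following estimate. As in \cite{BB}, the relaxation time is the first time at which the law of $Y(t;0)$ is within $1/2$ of that of $Y(\infty)$ in the $\ell_1$-Wasserstein distance.

\begin{thm}\label{t3}
Assume A1)--A3). There is a constant $c_0>0$, independent of $d$, such that for all $t\ge0$,
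\begin{align}
\E\|Y(t;y)-Y(t;0)\|^2&\le Kd\,\|y\|^2e^{-c_0t}\qquad\text{if }\|y\|\le c_0t,\label{c1}\\
\E\|Y(t;Y(\infty))-Y(t;0)\|^2&\le Kd^2e^{-c_0t}.\label{c2}
\end{align}
The relaxation time is at most $K\log d$. For all large $d$ there are instances where it is at least $c\log d$.
\end{thm}

\section{Proof of Theorems \ref{t1} and \ref{t3}}\label{s4}

The argument has four parts.
\begin{enumerate}
\item Section \ref{s41} recalls the discretization estimates.
\item Section \ref{s42} proves Theorem \ref{t3}, which controls the non-stationary error.
\item Sections \ref{s43} and \ref{s44} analyze the pool estimator and the adaptive correction.
\item Section \ref{s45} adds up the errors and the costs.
\end{enumerate}

\subsection{Discretization Error Bounds}\label{s41}
The estimates of this subsection are essentially those of \cite{BCGS}.

\begin{lemma}\label{lip}
(a) If $y,y'$ are the reflections of $x,x'$, then
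\[
\sup_{s\le t}\|y(s)-y'(s)\|\le K\sup_{s\le t}\|x(s)-x'(s)\|.
\]
(b) At $t=1$, the reflection of $t\mapsto y+tv$ equals the vector $z$ in \eqref{lcp}.
\end{lemma}

\begin{proof}
(a) Let $\Delta_u$ and $\Delta_x$ be the vectors of uniform distances between the coordinates of the regulators and of the inputs. By (S1), $\Delta_u\le P\Delta_u+\Delta_x$, so $\Delta_u\le R^{-1}\Delta_x$. Now use A1).

(b) Let $u_1$ be the regulator at time $1$, and let $(z,u)$ solve \eqref{lcp}. Since $y+tv+R(tu)=(1-t)y+tz\ge0$, (S1) gives $u_1\le u$. Also $u=(Pu-y-v)^+$ and $u_1\ge(Pu_1-y-v)^+$. Hence $0\le u-u_1\le P(u-u_1)$, which forces $u=u_1$.
\end{proof}

\begin{lemma}\label{bridge}
Let the rows of a $d\times d$ matrix $A$ have Euclidean norm at most $\sigma$. Let $\omega$ be the supremum of $\|A(B-B^k)\|$ over an interval of length $T$ with integer endpoints. Then $(\E\omega^4)^{1/2}\le K\sigma^22^{-k}(k+\log(dT))$.
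\end{lemma}

\begin{proof}
On each cell, each coordinate is a Brownian bridge. Therefore $\PP(\omega>x)\le2dT2^k\exp(-2^{k+1}x^2/\sigma^2)$. Integrate the minimum of this bound and $1$.
\end{proof}

\subsection{Non-stationary Error Bound}\label{s42}
Put $a=\delta_0/(6b_1)$. Fix $y\ge0$ and write $Y=Y(\cdot;y)$. Let $\bar Y_j$ be the one-dimensional reflection of $y_j+W_j(t)-3at$. Say that station $i$ is \emph{busy} on an interval if $Y_i>0$ throughout it.

\begin{lemma}\label{dom}
We have $Y\le R^{-1}Y\le R^{-1}\bar Y$. If $i$ is busy on $[s-g,s]$, then $(R^{-1}\bar Y(s))_i\ge\delta_0g/2$.
\end{lemma}

\begin{proof}
The first inequality holds because $R^{-1}\ge I$. Let $\bar U$ be the vector of regulators of $\bar Y$. Then $\bar Y=y+X+Ru'$, where $u'(t)=R^{-1}\bar U(t)-tR^{-1}(\mu+3a\one)$. By A2) and $3ab_1=\delta_0/2$, the path $u'$ is nonnegative and nondecreasing. So $U\le u'$ by (S1), which is the second inequality.

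If $i$ is busy, then $U_i$ is constant on $[s-g,s]$. With $\Delta W=W(s)-W(s-g)$ we obtain
\[
0\le(R^{-1}Y(s))_i\le\big(R^{-1}[\bar Y(s-g)+\Delta W]\big)_i-\delta_0g .
\]
Finally, $\bar Y(s-g)+\Delta W\le\bar Y(s)+3ag\one$.
\end{proof}

Divide time into blocks $I_m=[(m-1)g,mg]$. The next lemma says that a prescribed sequence of stations is unlikely to be busy in most blocks, however the stations are correlated.

\begin{lemma}\label{busy}
There is a constant $g$, depending only on $\kappa_0,\beta_0,\delta_0,b_0$, with the following property. For all $M\ge1$, all $y$ with $\|y\|\le agM/4$, and all stations $i_1,\dots,i_M$,
\[
\PP\big(\#\{m\le M:\ i_m\text{ is busy on }I_m\}>M/2\big)\le4^{-M}.
\]
\end{lemma}

\begin{proof}
We use Borell's inequality \cite{Bor}. If a set $\mathcal A$ of paths has Wiener measure at least $1/2$, then with probability at least $1-e^{-\varrho^2/2}$ one can write $B=B'+h$ with $B'\in\mathcal A$ and $\int|\dot h|^2\le\varrho^2$.

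Define
\[
V_j(s;B)=\sup_{0\le r\le s}[W_j(s)-W_j(r)-a(s-r)].
\]
Then $\E V_j(s;B)\le b_0/(2a)$. By Markov's inequality, the set
\[
\mathcal A=\Big\{B:\ \sum_{m=1}^M\big(R^{-1}V(mg;B)\big)_{i_m}\le Mb_0b_1/a\Big\}
\]
has measure at least $1/2$. Take $\varrho^2=a^2gM/(8b_0)$ and suppose that $B=B'+h$ as above. We show that $i_m$ is then busy on $I_m$ for at most $M/2$ values of $m$.

Discard the indices $m<M/4$. For the others, $s=mg$ satisfies $\|y\|\le as$, and so
\[
\bar Y_j(s)\le\sup_{0\le r\le s}[W_j(s)-W_j(r)-2a(s-r)].
\]
For every $j$ we have $|(C\dot h)_j|\le\sqrt{b_0}\,|\dot h|\le a/2+b_0|\dot h|^2/(2a)$. Therefore
\begin{equation}\label{shift}
\bar Y_j(s)\le V_j(s;B')+q(s),\qquad q(s)=\sup_{0\le r\le s}\Big[\frac{b_0}{2a}\int_r^s|\dot h|^2-\frac a2(s-r)\Big].
\end{equation}
Note that $q$ does not depend on $j$.

If $q(mg)>ag/2$, there is $r\le mg$ with
\[
\int_r^{mg}|\dot h|^2>\frac{a^2g}{b_0}\Big(1+\frac{mg-r}g\Big)\ge\frac{a^2g}{b_0}\,\#\big(g\mathbb Z\cap[r,mg]\big).
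\]
Choose such an interval for the largest such $m$, then for the largest such $m$ not yet covered, and so on. These intervals are disjoint. Hence $q(mg)>ag/2$ for at most $b_0\varrho^2/(a^2g)=M/8$ indices, which we also discard.

If $m$ remains and $i_m$ is busy on $I_m$, then Lemma \ref{dom} and \eqref{shift} give
\[
\big(R^{-1}V(mg;B')\big)_{i_m}\ge\delta_0g/2-ab_1g/2\ge\delta_0g/3 .
\]
Since $B'\in\mathcal A$, this happens for at most $3Mb_0b_1/(a\delta_0g)$ indices. Choose $g$ so large that this is at most $M/8$ and that $a^2g/(16b_0)\ge\log4$. The total count is at most $M/2$, and $e^{-\varrho^2/2}\le4^{-M}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Lemma \ref{lip}, we always have $\|Y(t;y)-Y(t;0)\|\le K\|y\|$. For \eqref{c1} we may thus assume that $t\ge g$ and $\|y\|\le at/8$. Then $M=\lfloor t/g\rfloor$ satisfies $\|y\|\le agM/4$.

Put $\rho=1-\beta_0/2$ and $w=\sum_{n\ge0}\rho^{-n}P^n\one$. By A1), $\one\le w\le K\one$ and $Pw\le\rho w$. So there is a stochastic matrix $\Pi$ with $\Pi_{ij}\ge P_{ij}w_j/(\rho w_i)$. Let
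\[
D(s)=R^{-1}\big(Y(s;y)-Y(s;0)\big),\qquad z_i(m)=D_i(mg)/w_i .
\]
By (S2), $0\le z_i(m)\le z_i(m-1)$. If $i$ is not busy on $I_m$, then $Y_i(s;y)=0$ for some $s\in I_m$, and so $(RD(s))_i\le0$. Thus
\[
D_i(mg)\le D_i(s)\le(PD(s))_i\le\big(PD((m-1)g)\big)_i,
\]
and consequently $z_i(m)\le\rho\,(\Pi z(m-1))_i$.

Let $\iota_0=i,\iota_1,\dots$ be a Markov chain with transition matrix $\Pi$, independent of $B$. A walker starts at $\iota_0$ and goes through the blocks $I_M,\dots,I_1$ in this order. In each block it stays put if its current station is busy, and otherwise it jumps to the next state of the chain. Let $N$ be the number of jumps. Iterating the two inequalities for $z_i(m)$ gives
\[
z_i(M)\le\|z(0)\|\,\E[\rho^N\mid B].
\]
Given the chain, each of the $2^M$ patterns of jumps determines a sequence $i_1,\dots,i_M$ of stations. If $N<M/2$, one of these sequences is busy in more than $M/2$ blocks. Lemma \ref{busy} therefore gives $\PP(N<M/2)\le2^{-M}$. By Jensen's inequality,
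\[
\E z_i(M)^2\le b_1^2\|y\|^2(\rho^M+2^{-M}).
\]
Since $\|RD(t)\|\le K\|z(M)\|$, summing over $i$ proves \eqref{c1}.

For $y=0$ we have $\PP(\bar Y_j(s)>x)\le e^{-6ax/b_0}$. By Lemma \ref{dom}, $\PP(\|Y(s;0)\|>x)\le de^{-cx}$ for all $s$. If a random initial state $y$ is independent of the future increments and has this tail bound, then
\begin{equation}\label{rand}
\E\|Y(t;y)-Y(t;0)\|^2\le Kde^{-ct}\,\E\|y\|^2+K\E\big[\|y\|^2;\|y\|>ct\big]\le Kd^2e^{-c_0t},
\end{equation}
after decreasing $c_0$.

Let $Y^{(T)}(s)$, $s\ge-T$, be the RBM started from the origin at time $-T$. Apply \eqref{rand} with $y=Y^{(T')}(-T)$, where $T'>T$. It shows that $Y^{(T)}(0)$ converges in $L^2$ to a vector $Y^*$, with
\begin{equation}\label{star}
\E\|Y^{(T)}(0)-Y^*\|^2\le Kd^2e^{-c_0T}.
\end{equation}
The vector $Y^*$ has the law of $Y(\infty)$, which thus exists and satisfies the same tail bound. Now \eqref{rand} gives \eqref{c2}. The upper bound on the relaxation time follows from \eqref{star} and $\|\cdot\|_1\le d\|\cdot\|$. The matching example is given in Section \ref{s51}.
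\end{proof}

We now fix $K_0$ so that $d^2e^{-c_0T_\ell}\le2^{-\ell}$ for all $d$ and $\ell$. Lemmas \ref{lip} and \ref{bridge}, together with \eqref{star}, yield
\begin{equation}\label{strong}
\E\|Y^{\ell,T}-Y^*\|^2\le K2^{-\ell}T\qquad\text{for all integers }T\ge T_\ell .
\end{equation}
We will also use $\ell\le T_\ell$ and $T_{\ell+j}\le K(1+j)T_\ell$.

\subsection{Variance of the Pool Estimator}\label{s43}
Recall the Gaussian Poincar\'e inequality \cite{Led}: a $\kappa$-Lipschitz function of a standard Gaussian vector has variance at most $\kappa^2$. The conditional mean of $\hat\theta_L$ given the pool telescopes to
\[
H=\frac1n\sum_sF_L(s).
\]

\begin{lemma}\label{pool}
$\Var H\le KT^2/n$ and $\Var F_0(0)\le KT$.
\end{lemma}

\begin{proof}
Write $\zeta_s=\mu+CG_s$ with independent standard Gaussian vectors $G_s$. Change each $G_s$ by a vector of Euclidean length $\alpha_s$. Then $\zeta_s$ changes by at most $\sqrt{b_0}\,\alpha_s$ in $\ell_\infty$. Let $\mathcal J_k$ be the set of the $m_k$ positions, relative to the offset, that bisect the cells of length $2^{-k}$. These cells have disjoint interiors. So by \eqref{mid} and Lemma \ref{lip}, $F_L(s)$ changes by at most
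\begin{equation}\label{change}
K\Big(\sum_{j=0}^{T-1}\alpha_{s+j}+\sum_{k=0}^{L-1}2^{-k/2}\max_{j\in\mathcal J_k}\alpha_{s+j}\Big).
\end{equation}
For $F_0(s)$ only the first sum is present. It is at most $\sqrt T|\alpha|$, which proves the second claim.

The average of the first sum over $s$ is $(T/n)\sum_s\alpha_s\le T|\alpha|/\sqrt n$. For the second sum, let $\alpha_1^*\ge\alpha_2^*\ge\cdots$ be the decreasing rearrangement of $\alpha$. Each entry of $\alpha$ occurs in the $k$-th maximum for exactly $m_k$ offsets. Hence
\[
\frac1n\sum_s2^{-k/2}\max_{j\in\mathcal J_k}\alpha_{s+j}\le2^{-k/2}\frac{m_k}n\sum_{r=1}^{n/m_k}\alpha^*_r=\langle e_k,\alpha^*\rangle,
\]
where $e_k$ is $2^{-k/2}m_k/n$ times the indicator of $\{1,\dots,n/m_k\}$. For $k\le k'$ we have $\langle e_k,e_{k'}\rangle=(2T/n)2^{-(k'-k)/2}$. Thus $|\sum_ke_k|^2\le KLT/n\le KT^2/n$. Averaging \eqref{change} over $s$ shows that $H$ is a $KT/\sqrt n$-Lipschitz function of $(G_s)_s$.
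\end{proof}

\begin{lemma}\label{core}
Let $1\le L\le L_\eps$ and $T=T_L$. Then $\E\hat\theta_L=\E f(Y^{L,T})$ and $\Var\hat\theta_L\le K\eps^2$. The estimator uses at most $KT^2\eps^{-2}$ draws and offsets, and at most $KL^2T^2\eps^{-2}$ steps.
\end{lemma}

\begin{proof}
The mean is correct because every offset gives a path with the right law. By \eqref{strong} and Lemma \ref{pool}, $\Var\big((F_\ell-F_{\ell-1})(S_{\ell,r})\big)\le K2^{-\ell}T$ for $0\le\ell\le L$. Given the pool, the terms in \eqref{est} are independent. Therefore
\[
\Var\hat\theta_L\le\Var H+K\sum_{\ell=0}^L2^{-\ell}T/N_\ell\le K\eps^2 .
\]
Since $L-1<L_\eps$, we have $2^L\le2T\eps^{-2}$, and so $n\le5T^2\eps^{-2}$. The number of offsets is $\sum_\ell N_\ell\le KLT\eps^{-2}$. The number of steps is at most $K\sum_\ell N_\ell2^\ell T\le KL^2T^2\eps^{-2}$.
\end{proof}

\subsection{Error and Cost of Adaptive Refinement}\label{s44}
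In this subsection $\Lambda<\infty$.

\begin{lemma}\label{occ}
For $T\ge1$, $x>0$ and every $i$, we have $\E\int_0^T1\{Y_i(t;0)\le x\}\,dt\le K\Lambda Tx$.
\end{lemma}

\begin{proof}
Apply It\^o's formula to $\phi(Y_i)$, where $\phi(v)=\int_0^v\min(r,x)\,dr$. We have $\phi'(Y_i)\,dU_i=0$, $0\le\phi'\le x$ and $\phi(v)\le xv$. It follows that
\[
\frac{\Sigma_{ii}}2\,\E\int_0^T1\{Y_i\le x\}\,dt\le x\,\E\big[Y_i(T)+(PU(T))_i+\Lambda T\big]\le x\big(\E U_i(T)+2\Lambda T\big).
\]
By (S1), $U(T)\le R^{-1}\sup_{t\le T}(-X(t))^+$. Hence $\E U_i(T)\le b_1(\Lambda T+\sqrt{b_0T})$, and A3) completes the proof.
\end{proof}

\begin{lemma}\label{adapt}
There is a choice of $K_1$ such that the following holds for $\ell=L_*+j$, $j\ge0$. We have $\E\|\tilde Y^\ell-Y^*\|^2\le K2^{-\ell}T_\ell$. The expected number of draws and steps used for $\tilde Y^\ell$ is at most $K(1+j)^32^{j/2}\,2^{L_*}T_{L_*}$.
\end{lemma}

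\begin{proof}
Write $T=T_\ell$, $Y=Y^{(T)}$ and $\eta_k=(2^{-k}T)^{1/2}$, and let $U$ be the regulator of $Y$. Let $\mathcal E$ be the event that, for every $k\le\ell$, each coordinate of $W$ oscillates by at most $K_2\eta_k$ on each dyadic cell of length $2^{-k}$ in $[-T,0]$. Since $T\ge\ell+\log d$, a large constant $K_2$ gives
\[
\PP(\mathcal E^c)\le8dT2^\ell e^{-K_2^2T/(8b_0)}\le4^{-\ell}.
\]
On $\mathcal E$, the corresponding oscillations of $X$ are at most $(1+K_2)\Lambda\eta_k$.

\emph{Error.} We claim that on $\mathcal E$, at the start of stage $k$, all coordinates of $Y$ are positive on every cell longer than $2^{-k}$. For $k=L_*$ there are no such cells. Assume the claim for $k$. Let $X'$ equal the linear interpolation of $X$ on the long cells, and $X$ elsewhere. On the long cells $U$ is constant and the linear interpolation of $Y$ is positive. So $U$ is also the regulator of $X'-X(-T)$, whose reflection agrees with $Y$ at all grid points. The path used by the algorithm is within $K_2\eta_k$ of $X'$. By Lemma \ref{lip}, the computed values at the grid points are within $K_3\eta_k$ of $Y$, where $K_3$ does not depend on $K_1$.

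Take $K_1=1+K_2+K_3$. If a cell of length $2^{-k}$ with right endpoint $s$ is not bisected, then $Y_i(s)>(1+K_2)\Lambda\eta_k$ for all $i$. Suppose that $Y_i$ vanished in this cell, for the last time at $r$. Then $U_i$ would be constant on $[r,s]$, so $Y_i(s)\le X_i(s)-X_i(r)\le(1+K_2)\Lambda\eta_k$, a contradiction. This proves the claim for $k+1$.

At $k=\ell$ we obtain $\|\tilde Y^\ell-Y(0)\|\le K_3\eta_\ell$ on $\mathcal E$. On $\mathcal E^c$, note that the interpolation of $X$ on any grid containing the integers is within $2\sup_{[-T,0]}\|X-X^0\|$ of $X$. By Lemma \ref{bridge} and the Cauchy--Schwarz inequality, $\mathcal E^c$ contributes at most $KT2^{-\ell}$ to the mean square error. Together with \eqref{star}, this proves the error bound.

\emph{Cost.} On $\mathcal E$, a cell bisected at stage $k$ has $Y_i\le2K_1\Lambda\eta_k$ at its right endpoint for some $i$. By Lemma \ref{lip}, applied with a constant path for comparison, $Y$ oscillates by at most $K\Lambda\eta_k$ on the cell. So $Y_i\le K\Lambda\eta_k$ on the whole cell. By Lemma \ref{occ}, the expected number of these cells on $\mathcal E$ is at most
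\[
2^k\cdot d\cdot K\Lambda T\cdot\Lambda\eta_k=Kd\Lambda^2T^{3/2}2^{k/2}.
\]
On $\mathcal E^c$ there are at most $2^\ell T$ cells in total. The expected size of the final grid is therefore at most $K(2^{L_*}T+d\Lambda^2T^{3/2}2^{\ell/2})$. By \eqref{par}, $d\Lambda^2T_{L_*}^{1/2}\le K2^{L_*/2}$. So this size is at most $K(1+j)^{3/2}2^{j/2}2^{L_*}T_{L_*}$. There are at most two draws per cell, and the path is reflected $j+1$ times.
\end{proof}

\subsection{Complexity Analysis}\label{s45}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $T=T_L$. From \eqref{par} we get $L_\eps\le K\log(\eps^{-1}\log d)$ and $L\le T\le K\log\Gamma$. If $L=L_\eps$, the squared bias is at most $K2^{-L}T\le K\eps^2$ by \eqref{strong}, and Lemma \ref{core} gives the remaining bounds.

Now let $L=L_*<L_\eps$. This is the case whenever $\eps\le\frac12(d\Lambda)^{-3}$, because then $\eps^2<2^{-L_*}$. By Lemma \ref{adapt},
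\[
\E Z^2\le K\sum_{j\ge1}p_j^{-1}2^{-L-j}(1+j)T\le K2^{-L}T .
\]
The series for $\E Z$ converges absolutely and telescopes to $\theta-\E f(Y^{L,T})$. So the output is unbiased, and its variance is at most $K\eps^2$.

One copy of $Z$ uses on average at most
\[
K\sum_{j\ge1}p_j(1+j)^32^{j/2}2^LT\le K2^LT
\]
draws and steps. Since $2^{-L}T\eps^{-2}>1$, there are at most $2^{1-L}T\eps^{-2}$ copies. Their total expected cost is at most $KT^2\eps^{-2}$. Add the costs from Lemma \ref{core}, and recall that each draw uses $d$ Gaussian variables.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s5}

\subsection{Lower Bound}\label{s51}
We apply Le Cam's two-point method to parallel queues with a common noise, a model familiar from the study of fork--join systems. Take $R=I$, $f(y)=\max_iy_i$, $\Sigma=(I+\one\one^\top)/2$ and $\mu=-\lambda\one$, where $2\delta_0\le\lambda\le4\delta_0$. Since necessarily $\kappa_0,b_0\ge1$, conditions A1)--A4) hold. In law, $W_i=(B_0+B_i)/\sqrt2$ with independent standard Brownian motions $B_0,\dots,B_d$.

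By time reversal, $Y(\infty)$ has the law of $(\sup_{t\ge0}[W_i(t)-\lambda t])_{i\le d}$. By Brownian scaling, $\theta=m/\lambda$, where $m=\E\max_i\sup_{t\ge0}[W_i(t)-t]$. Let $\gamma_d\ge c\sqrt{\log d}$ be the expected maximum of $d$ independent standard Gaussian variables. Then
\[
m\ge\sup_{t\ge0}\big(\gamma_d\sqrt{t/2}-t\big)=\gamma_d^2/8\ge c\log d .
\]
On the other hand, $\E f(Y(t;0))\le\E\max_i\sup_{s\le t}W_i(s)\le K\sqrt{t\log d}$. For large $d$ the relaxation time is therefore at least $c\log d$. This completes the proof of Theorem \ref{t3}.

Let $\lambda=2\delta_0$ and $\eps\le m/(16\lambda)$. Choose $\lambda'\in(\lambda,2\lambda]$ with $m/\lambda-m/\lambda'=8\eps$. Then $\lambda'-\lambda\le16\lambda^2\eps/m$. Consider an algorithm with mean square error at most $\eps^2$ on both instances, and let $N$ be its number of draws. The event that its output is within $4\eps$ of $m/\lambda$ has probability at least $15/16$ under $\lambda$ and at most $1/16$ under $\lambda'$. By Pinsker's inequality, the Kullback--Leibler divergence between the two laws of the run exceeds $1$.

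We have $\one^\top\Sigma^{-1}\one=2d/(d+1)<2$. A draw of length $h\le1$ thus contributes
\[
\tfrac h2(\lambda'-\lambda)^2\,\one^\top\Sigma^{-1}\one\le(\lambda'-\lambda)^2
\]
to the divergence, and auxiliary randomness contributes nothing. The chain rule gives $1\le(\lambda'-\lambda)^2\,\E_\lambda N$. Hence $\E_\lambda N\ge m^2/(256\lambda^4\eps^2)\ge c\,\eps^{-2}\log^2d$. \qed

\subsection{Upper Bound for Arbitrary Drift}
It suffices to reach mean square error $K\eps^2$. Put $L=\lceil6\log_2d\rceil$ and $T=T_L\le K\log d$. If $L_\eps\le L$, use $\hat\theta_{L_\eps}$ and apply Lemma \ref{core} and \eqref{strong}.

Suppose that $j=L_\eps-L\ge1$. By Lemma \ref{core}, $\hat\theta_L$ estimates $\E f(Y^{L,T})$ with the required error and cost. It remains to estimate $\theta-\E f(Y^{L,T})$. We do so by generating the finest details of the path from an estimated covariance matrix.

Let $\bar r\ge0$ be the least integer with $2^{\bar r}T\ge T_{L_\eps}$, and put $A=2^{-L}T\eps^{-2}$. Then $2^{\bar r}\le K(1+j)$. The minimality of $L_\eps$ gives $\eps^2\le K2^{-L-j}(1+j)T$, and so
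\begin{equation}\label{Abig}
A\ge c\,2^j/(1+j)\ge c\,8^{\bar r}.
\end{equation}

Generate $n_0=\lceil\eps^{-2}\rceil$ fresh vectors $\xi$ as in \eqref{mid}, and let $\hat\Sigma$ be the average of $\xi\xi^\top$. Then $\hat\Sigma=C\Xi C^\top$, where $\Xi$ is the corresponding average for standard Gaussian vectors. In the Frobenius norm, $\E\|\Xi-I\|_F^2=d(d+1)/n_0\le2d^2\eps^2$. For the analysis only, put $\hat C=C\Xi^{1/2}$. Then $\hat C\hat C^\top=\hat\Sigma$, and the rows of $\hat C-C$ have Euclidean norm at most $\sqrt{b_0}\,\|\Xi-I\|_F$.

Let $\mathcal I_0=[-T,0]$, and $\mathcal I_r=[-2^rT,-2^{r-1}T]$ for $r\ge1$. Build a path $\hat X$ of mesh $2^{-L_\eps}$ as follows. On $\mathcal I_r$, use draws for the unit increments and for bisecting cells of length $2^{-k}$ with $k<L+r$. For shorter cells, replace $\xi$ in \eqref{mid} by an auxiliary $N(0,\hat\Sigma)$ vector. We may realize $\hat X$ on $\mathcal I_r$ as the interpolation of
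\[
X+(\hat C-C)(B-B^{L+r}),
\]
with $B$ independent of $\Xi$. By Lemma \ref{bridge}, applied conditionally on $\Xi$,
\[
\E\sup_{t\le0}\|\hat X(t)-X^{L_\eps}(t)\|^2\le Kd^2\eps^2\sum_{r\ge0}2^{-L-r}(T+r)\le K\eps^2 .
\]

For $0\le r\le\bar r$, let $\hat Y^r$ be the value at time $0$ of the reflection of $\hat X-\hat X(-2^rT)$, started at time $-2^rT$. Put $\hat Y^{-1}=Y^{L,T}$, computed from the same draws. Since $2^rT\le2T_{L_\eps}$, Lemmas \ref{lip} and \ref{bridge} and \eqref{star} give
\[
\E\|\hat Y^r-Y^*\|^2\le K\eps^2+Kd^2e^{-c_02^rT},\qquad 0\le r\le\bar r .
\]
For $r=\bar r$ the right side is at most $K\eps^2$. For every $r\ge0$ we have $d^2e^{-c_02^rT}\le2^{-L2^r}\le2^{-L}16^{-r}$, because $L\ge6$. Using \eqref{strong} for $\hat Y^{-1}$, we conclude that $\Delta_r=f(\hat Y^r)-f(\hat Y^{r-1})$ satisfies
\[
\E\Delta_r^2\le K\eps^2(1+A16^{-r}),\qquad0\le r\le\bar r .
\]

For each $r$, average $\lceil A8^{-r}\rceil$ copies of $\Delta_r$, all conditionally independent given $\hat\Sigma$, and sum these averages. The conditional mean of the sum is $\E[f(\hat Y^{\bar r})\mid\hat\Sigma]-\E f(Y^{L,T})$. It is within $K\eps$ of $\theta-\E f(Y^{L,T})$ in $L^2$. By \eqref{Abig}, the expected conditional variance is at most
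\[
K\eps^2\sum_{r=0}^{\bar r}\big(8^r/A+2^{-r}\big)\le K\eps^2 .
\]
One copy of $\Delta_r$ needs at most $K4^r2^LT$ draws. By \eqref{Abig} again, the total number of draws is at most
\[
2n_0+K\sum_{r=0}^{\bar r}A8^{-r}4^r2^LT\le KT^2\eps^{-2}\le K\eps^{-2}\log^2d .
\]
Adding this estimate to $\hat\theta_L$ completes the proof. \qed

\section{Conclusion}

Under the uniformity conditions of \cite{BCGS}, an RBM relaxes in time $O(\log d)$, and estimating a steady-state expectation takes $\Theta(\eps^{-2}\log^2d)$ increments of the driving process in the worst case. Both orders are sharp.

Two points are not settled here. First, the number of steps in Theorem \ref{t1} exceeds the optimal number of draws by a factor $L^2$, and we do not know whether this factor is necessary. Second, when both $1/\eps$ and $\|\mu\|$ are superpolynomial in $d$, the optimal number of draws is attained by an algorithm that also generates auxiliary Gaussian vectors. If those are counted too, our bound in that regime is $O(\eps^{-2}d\log^2\Gamma)$ from Theorem \ref{t1}. We have not optimized the constants or tested the algorithms numerically.

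\end{document}
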